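\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newcommand{\ot}{\mathrm{ot}}
\newcommand{\ro}{\mathrm{ro}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\WCG}{\mathrm{WCG}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\scc}{$\sigma$-closed\,$*$\,ccc}
\newcommand{\lproper}{${<}\omega_1$-proper}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Strong Axiom A and the failure of Baumgartner's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Baumgartner conjectured that every Axiom A forcing embeds into an
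  iteration of a $\sigma$-closed forcing followed by a ccc one.
  Asper\'o, Friedman, Mota and Sabok gave a counterexample based on
  products with $\sigma$-closed forcings, and stated that the
  conjecture holds once Axiom A is strengthened to exclude this
  obstruction. We show in ZFC that the corrected conjecture is false as
  well, already for forcings that add no reals. We also construct an
  Axiom A forcing which embeds into no countable support iteration of
  $\sigma$-closed and ccc forcings. Finally, we answer two questions of
  the same authors: strong Axiom A is equivalent to the
  ${<}\omega_1$-properness of all products with $\sigma$-closed
  forcings, and the weak club guessing principles need not form a
  hierarchy.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Baumgartner's Axiom A \cite{baumgartner} isolates the fusion argument
common to ccc forcings, $\sigma$-closed forcings and the classical
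forcings with trees. By a theorem of Ishiu \cite{ishiu}, the forcings
equivalent to one satisfying Axiom A are exactly the \lproper\ ones. We
will always understand Axiom A up to forcing-equivalence.

Call a forcing \textit{embeddable into \scc} if its Boolean completion
embeds completely into that of some $R*\dot Q$, where $R$ is
$\sigma$-closed and $\dot Q$ is forced to be ccc. In the 1980's
Baumgartner conjectured that every Axiom A forcing has this property.
This would reduce fusion, in general, to its two simplest instances. The
conjecture holds for Mathias forcing, for Sacks forcing and its
relatives \cite{groszek:jech}, and for large classes of idealized
forcings \cite{zapletal}; see \cite{afms} for its history.

Asper\'o, Friedman, Mota and Sabok \cite{afms}, and independently
Todor\v{c}evi\'c, observed that the conjecture cannot hold literally.
The counterexample in \cite{afms} is a forcing of Shelah, of the form
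ccc\,$*$\,\scc, whose product with a $\sigma$-closed forcing collapses
$\omega_1$. This led the authors of \cite{afms} to \textit{strong Axiom
A}, which asks for one fusion ordering that works in the product with
every $\sigma$-closed forcing. Every forcing embeddable into \scc\
satisfies strong Axiom A, and \cite[Theorem 1.3]{afms} asserts the
converse. On that account products are the only obstruction, and
Baumgartner's conjecture is true after a natural correction.

Our main result is that there is another obstruction. It occurs among
the forcings that add no reals, where products with $\sigma$-closed
forcings are harmless.

\begin{theorem}\label{main}
  There is an Axiom A forcing of size $\mathfrak{c}^+$ which adds no
  reals and is not embeddable into \scc. Under $\Diamond$ there is one
  of size $\aleph_1$.
\end{theorem}

To compare this with \cite{afms}, we determine what strong Axiom A
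amounts to. The following answers \cite[Question 4.2]{afms}.

\begin{theorem}\label{strong}
  For a forcing notion $P$ the following are equivalent:
  \begin{itemize}
  \item[(i)] $P$ satisfies strong Axiom A,
  \item[(ii)] $S\times P$ is \lproper\ for every $\sigma$-closed $S$,
  \item[(iii)] $\Col(\omega_1,|P|)\times P$ is \lproper.
  \end{itemize}
\end{theorem}

In particular, Axiom A and strong Axiom A coincide for forcings that add
no reals. Hence the corrected conjecture is refutable in ZFC.

\begin{corollary}\label{false}
  There is a forcing which satisfies strong Axiom A and is not
  embeddable into \scc.
\end{corollary}

Shelah's example is itself an iteration of ccc and $\sigma$-closed
forcings. So one could try to save the conjecture in a second way, by
keeping Axiom A and allowing more than two steps. This fails too, for
iterations of any length.

\begin{theorem}\label{iterations}
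  There is an Axiom A forcing which is not embeddable into any countable
  support iteration of $\sigma$-closed and ccc forcings.
\end{theorem}

The other subject of \cite{afms} is the family of weak club guessing
principles $\WCG_\alpha$ (see Section \ref{sec:wcg}). Their thin
versions, which separate the bounded forcing axioms for $\alpha$-proper
forcings, increase in strength with $\alpha$. Question 4.3 of
\cite{afms} asks if this remains so without thinness. The answer is
negative, and the first failure is at the ordinal power $\omega^\omega$.

\begin{theorem}\label{wcg}
  If $1\leq m<n<\omega$, then $\WCG_{\omega^n}$ implies
  $\WCG_{\omega^m}$. On the other hand, it is consistent relative to ZFC
  that $\WCG_{\omega^\omega}$ holds and $\WCG_\omega$ fails.
\end{theorem}

We prove Theorem \ref{strong} in Section \ref{sec:strong}, and Theorem
\ref{main} with its corollary in Section \ref{sec:main}. Sections
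\ref{sec:iterations} and \ref{sec:wcg} are devoted to Theorems
\ref{iterations} and \ref{wcg}. We do not have a characterization of
embeddability to put in place of the refuted one, and we return to this
in Section \ref{sec:questions}.

\subsection{Remark}
Our references to \cite{afms} are to its arXiv version. Corollary
\ref{false} contradicts the implication (i)$\Rightarrow$(ii) of Theorem
1.3 there. The gap is at the end of the proof of Sublemma 3.5, where a
condition $(\sigma,p')$ of a product is turned into the condition
$\pi'=\sigma\cup\{p'\}$. The argument needs $\pi'$ to extend $\sigma$.
This requires $\sigma$ to be predense below $p'$, which the construction
does not ensure. The opposite implication is not affected, and neither
is the counterexample derived from it.

\section{Strong Axiom A and products}
\label{sec:strong}

Throughout, $\kappa$ is a sufficiently large regular cardinal. The
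\textit{height} of a countable $M\prec H(\kappa)$ is $M\cap\omega_1$. A
$V$-generic filter $G$ is \textit{generic over $M$} if it meets
$D\cap M$ for every dense $D\in M$. In this case $M[G]\cap V=M$. A
condition is generic over $M$ if it forces that $\dot G$ is.

\begin{definition}
  A \textit{tower} is a continuous increasing sequence
  $\langle M_\xi:\xi<\alpha\rangle$ of countable elementary submodels of
  $H(\kappa)$, where $\alpha<\omega_1$, such that
  $\langle M_\eta:\eta\leq\xi\rangle\in M_{\xi+1}$ whenever
  $\xi+1<\alpha$. A forcing $P$ is \textit{$\alpha$-proper} if for each
  tower of length $\alpha$ with $P\in M_0$, every $p\in P\cap M_0$ has
  an extension generic over all the $M_\xi$. It is \textit{\lproper} if
  this holds for all $\alpha<\omega_1$.
\end{definition}

As in \cite{afms}, we do not require that $\alpha\in M_0$. The class of
\lproper\ forcings contains the $\sigma$-closed and the ccc forcings,
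and it is closed under two-step iterations and complete suborders.

\begin{definition}[\cite{afms}]
  A quasi-order satisfies \textit{uniform Axiom A via $\leq_0$} if
  $\leq_0$ is a $\sigma$-closed ordering contained in the given one and,
  for every antichain $A$, each condition has a $\leq_0$-extension
  compatible with only countably many members of $A$. A forcing $P$
  satisfies \textit{strong Axiom A} if some quasi-order $P'$ equivalent
  to $P$ carries an ordering $\leq_0$ such that $S\times P'$ satisfies
  uniform Axiom A via ${\leq_S}\times{\leq_0}$ for every $\sigma$-closed
  $S$.
\end{definition}

Ishiu \cite[Theorem 4.3]{ishiu} proved that a forcing is \lproper\ if
and only if it is equivalent to one satisfying uniform Axiom A. We borrow
his idea of obtaining $\leq_0$ from end-extension of towers. The
difficulty is that genericity over a tower leaves countably many
possibilities for the $\sigma$-closed coordinate, whereas we need a
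single condition there. We deal with these possibilities one after
another, giving each its own model of the tower.

\begin{proof}[Proof of Theorem \ref{strong}]
  Ishiu's theorem gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)
  is trivial. Assume (iii). We represent $\Col(\omega_1,|P|)$ as the tree
  $T=P^{<\omega_1}$ ordered by extension, and regard $\ro(P)$ as a
  complete subalgebra of $\ro(T\times P)$.

  Let $P'$ be the set of pairs $(p,\N)$, where $p\in P$ and $\N$ is
  either empty or a tower which has a last model and whose first model
  contains $p$ and $P$. Let $u(p,\N)\in\ro(T\times P)$ be the Boolean
  value of the statement that $\dot G$ contains $(\emptyset,p)$ and is
  generic over every model of $\N$. By (iii), it is nonzero. Let
  $v(p,\N)$ be the least element of $\ro(P)$ above $u(p,\N)$, and order
  $P'$ by comparing the values of $v$. Since $v(p,\emptyset)=p$, the
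  quasi-order $P'$ is equivalent to $P$. We identify $p$ with
  $(p,\emptyset)$.

  Put $(p',\N')\leq_0(p,\N)$ if $p'=p$ and $\N'$ end-extends $\N$. This
  implies $v(p',\N')\leq v(p,\N)$. The ordering $\leq_0$ is
  $\sigma$-closed: given a strictly increasing $\omega$-sequence of
  towers, take its union and add the union of all its models on top.

  Now fix a $\sigma$-closed $S$, an antichain $A\subseteq S\times P'$
  and a condition $(s,(p,\N))$. The set $E$ of those
  $(r,q)\in S\times P$ that are compatible with at most one member of
  $A$ is dense open. Using $\sigma$-closure at limit levels, define an
  order-preserving map $e:T\to S$ such that $e(\emptyset)=s$ and for all
  $t\in T$ and $q\in P$ there is $q'\leq q$ with $(e(t\conc q),q')\in E$.
  Then
  $$D=\{(t,q)\in T\times P:(e(t),q)\in E\}$$
  is dense in $T\times P$.

  Extend $\N$ to a tower $\N'$ by appending models
  $\langle N_\xi:\xi\leq\omega+1\rangle$ with $p,P,D\in N_0$. Let
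  $\delta_\xi$ be the height of $N_\xi$. Let
  $\langle h_n:n<\omega\rangle$ list all $h\in T\cap N_{\omega+1}$ of
  length $\delta_\omega$ such that $h\rest\delta_m\in N_{m+1}$ for every
  $m<\omega$. Put
  $$t_0=\emptyset,\qquad t_{n+1}=t_n\conc(h_n\rest\delta_n),\qquad
  t^*=\bigcup_{n<\omega}t_n.$$
  By induction, $t_n\in N_n$. Consider the countable set
  $$X=\{q\in P\cap N_\omega:(e(t^*),q)\in E\}.$$

  We claim that $v(p,\N')\leq\bigvee X$. As $\bigvee X\in\ro(P)$, it is
  enough to show that $u(p,\N')\leq\bigvee X$. So let
  $G\subseteq T\times P$ be generic over $V$ and over all models of
  $\N'$, and let $h$ be the restriction of the generic branch of $T$ to
  $\delta_\omega$. Then $h\in N_{\omega+1}[G]\cap V=N_{\omega+1}$, and in
  the same way $h\rest\delta_m\in N_{m+1}$ for each $m$. Hence $h=h_n$
  for some $n$. The set $\{(t,q):(t_n\conc t,q)\in D\}$ is dense and
  belongs to $N_n$, so it has an element $(t,q)\in G\cap N_n$. Then
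  $t\subseteq h_n\rest\delta_n$ and thus $t_n\conc t\subseteq t^*$. Since
  $E$ is open, $q\in X$. This proves the claim.

  By the claim, any member of $A$ compatible with $(e(t^*),(p,\N'))$ is
  compatible with $(e(t^*),q)$ for some $q\in X$. There are only
  countably many such members. As $e(t^*)\leq s$ and
  $(p,\N')\leq_0(p,\N)$, we have proved (i).
\end{proof}

\begin{corollary}\label{nnr}
  Every Axiom A forcing which adds no reals satisfies strong Axiom A.
\end{corollary}
\begin{proof}
  Being proper, such a forcing $P$ adds no countable sequences of ground
  model sets. So any $\sigma$-closed $S$ remains $\sigma$-closed in
  $V^P$, and $P\times S$ is equivalent to the \lproper\ iteration
  $P*\check S$.
\end{proof}

This is in contrast with mere properness. Yoshinobu \cite{yoshinobu}
found a proper forcing that adds no reals and ceases to be proper in a
$\sigma$-closed extension.

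\section{A forcing not embeddable into \scc}
\label{sec:main}

A club added by \scc\ contains a club from the $\sigma$-closed
extension, and the latter can be guessed in advance. We will add a club,
together with a coloring, in such a way that none of its subclubs can be
guessed.

\begin{definition}
  Let $\bar d=\langle d_\delta:\delta<\omega_1\rangle$, where
  $d_\delta\subseteq\delta$. A condition in $P_{\bar d}$ is a function
  $p$ from a nonempty closed bounded subset of $\omega_1$ into $\omega$
  such that for every limit ordinal $\delta<\omega_1$:
  \begin{itemize}
  \item[$(*)_\delta$] if $d_\delta$ is unbounded in $\delta$ and
    $d_\delta\subseteq\dom(p)$, then $p$ is injective on
    $d_\delta\setminus\alpha$ for some $\alpha<\delta$.
  \end{itemize}
  Conditions are ordered by end-extension. We write $\max p$ for
  $\max\dom(p)$.
\end{definition}

Any condition $p$ can be extended by one point, placed anywhere above
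$\max p$ and given any value. The reason why $P_{\bar d}$ satisfies Axiom
A is a dichotomy. If $d_\delta$ has a point that is not the height of a
model in a given tower, we can omit that point. Otherwise, it suffices to
color the heights injectively.

\begin{lemma}\label{towerlemma}
  For every $\bar d$, the forcing $P_{\bar d}$ is \lproper\ and adds no
  reals.
\end{lemma}
\begin{proof}
  We prove the following by induction on $\alpha<\omega_1$. Let
  $\langle M_\xi:\xi\leq\alpha\rangle$ be a tower with
  $P_{\bar d}\in M_0$. Let $\delta_\xi$ be the height of $M_\xi$ and
  $\Delta=\{\delta_\xi:\xi\leq\alpha\}$. Suppose that
  $p\in P_{\bar d}\cap M_0$, that $A\in M_0$ is an infinite subset of
  $\omega$, and that $\Gamma\subseteq\omega_1\setminus\Delta$ is a finite
  set of ordinals above $\max p$. Then there is $q\leq p$ such that
  \begin{itemize}
  \item[(a)] $\max q=\delta_\alpha$ and $\dom(q)\cap\Gamma=\emptyset$,
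  \item[(b)] $\Delta\subseteq\dom(q)$ and $q$ maps $\Delta$ injectively
    into $A$,
  \item[(c)] for every $\xi\leq\alpha$ and every dense $D\in M_\xi$, the
    condition $q$ extends a member of $D\cap M_\xi$.
  \end{itemize}
  Both assertions of the lemma follow from (c).

  Suppose $\alpha=0$. If $d_{\delta_0}$ is unbounded in $\delta_0$, add
  to $\Gamma$ one of its elements above $\max p$. Extend $p$ by a single
  point below $\delta_0$ and above $\Gamma\cap\delta_0$. Below the
  resulting condition, choose a descending $\omega$-sequence of elements
  of $M_0$ meeting all dense sets in $M_0$. Let $q$ be its union together
  with a pair $(\delta_0,a)$, where $a\in A$. The requirements
  $(*)_\delta$ for $\delta<\delta_0$ are inherited from the sequence, and
  the other ones hold vacuously.

  Suppose $\alpha=\beta+1$. Split $A$ into infinite sets $A',A''\in M_0$.
  Apply the inductive hypothesis to $\langle M_\xi:\xi\leq\beta\rangle$,
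  $p$, $A'$ and $\Gamma\cap\delta_\beta$. These parameters lie in
  $M_\alpha$, so by elementarity the resulting condition $q'$ can be
  found in $M_\alpha$. Now apply the first case to $M_\alpha$, $q'$,
  $A''$ and $\Gamma\setminus\delta_\beta$.

  Finally, suppose $\alpha$ is a limit. If
  $d_{\delta_\alpha}\setminus\Delta$ has an element above $\max p$, add
  one such element to $\Gamma$. Fix $a\in A$ and pairwise disjoint
  infinite sets $A_n\subseteq A\setminus\{a\}$ in $M_0$. Let
  $\langle\alpha_n:n<\omega\rangle$ be increasing and cofinal in
  $\alpha$. Cut the tower into consecutive segments, the $n$-th of which
  ends with $M_{\alpha_n}$. By the inductive hypothesis and elementarity,
  build $p\geq q_0\geq q_1\geq\dots$ so that $q_n\in M_{\alpha_n+1}$
  satisfies (a)--(c) for the $n$-th segment, the set $A_n$, and the part
  of $\Gamma\cap\delta_{\alpha_n}$ above the preceding condition. Put
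  $$q=\bigcup_{n<\omega}q_n\cup\{(\delta_\alpha,a)\}.$$
  Then (a)--(c) hold, and we need only check $(*)_{\delta_\alpha}$. If we
  added a point to $\Gamma$, then
  $d_{\delta_\alpha}\not\subseteq\dom(q)$. Otherwise all elements of
  $d_{\delta_\alpha}$ above $\max p$ lie in $\Delta$, where $q$ is
  injective.
\end{proof}

The union of a generic filter for $P_{\bar d}$ is a function
$f:C\to\omega$, where $C\subseteq\omega_1$ is a club, and $f$ satisfies
$(*)_\delta$ for all limit $\delta$.

\begin{lemma}\label{noguess}
  Suppose $C\subseteq\omega_1$ is a club and $f:C\to\omega$ satisfies
  $(*)_\delta$ for all limit $\delta$. Then for every club $F\subseteq C$
  the set $\{\delta:F\cap\delta=d_\delta\}$ is nonstationary.
\end{lemma}
\begin{proof}
  Otherwise, for stationarily many limit points $\delta$ of $F$ there is
  $\alpha<\delta$ such that $f$ is injective on $F\cap[\alpha,\delta)$.
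  By Fodor's lemma, one $\alpha$ works for unboundedly many $\delta$.
  Then $f$ maps the uncountable set $F\setminus\alpha$ injectively into
  $\omega$.
\end{proof}

These two lemmas suffice under $\Diamond$. In ZFC we have to force the
sequence $\bar d$, and we must prevent it from being added by the ccc
part of the iteration. For this reason we read it off a cofinal sequence
in a collapsed cardinal, since such a sequence is unique modulo a club.

Let $\lambda=\mathfrak{c}^+$. Fix pairwise disjoint stationary sets
$S_x\subseteq\lambda$ of ordinals of countable cofinality, indexed by the
countable subsets $x$ of $\omega_1$. Suppose that, in some extension,
$g:\omega_1\to\lambda$ is increasing, continuous and cofinal. Define
$\bar d^g$ by letting $d^g_\delta=x\cap\delta$ if $g(\delta)\in S_x$, and
$d^g_\delta=\emptyset$ if there is no such $x$.

The next lemma is a relative of the two-cardinal diamond of Donder and
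Matet \cite{donder:matet}. Its proof uses a game of the kind found in
Veli\v{c}kovi\'c \cite{velickovic}.

\begin{lemma}\label{diamond}
  In any $\sigma$-closed extension, if $g:\omega_1\to\lambda$ is
  increasing, continuous and cofinal, then $\bar d^g$ is a
  $\Diamond$-sequence.
\end{lemma}
\begin{proof}
  Let $R$ be $\sigma$-closed, and let $r\in R$ force that $\dot g$ is as
  above, that $\dot F\subseteq\omega_1$ and that $\dot C$ is a club in
  $\omega_1$. For a countable $x\subseteq\omega_1$, consider the
  following game $\mathcal{G}_x$. In round $n$, player I plays an ordinal
  $\alpha_n<\lambda$. Player II answers with a triple
  $(r_n,\xi_n,\beta_n)$. The conditions $r_n\leq r$ must descend, the
  ordinals $\xi_n<\omega_1$ must strictly increase, and we require that
  $\alpha_n<\beta_n<\lambda$ and
  $$r_n\Vdash\ \xi_n\in\dot C,\quad \dot g(\xi_n)=\beta_n,\quad
  \dot F\cap\xi_n=x\cap\xi_n.$$
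  Player II wins if she can always move. By the Gale--Stewart theorem,
  the game is determined.

  Suppose that I has a winning strategy $\sigma_x$ in each
  $\mathcal{G}_x$. View $\sigma_x$ as a function defined on all finite
  sequences of triples. There are $\mathfrak{c}$ of these strategies, and
  $\lambda$ is regular. So we can choose triples $(r_n,\xi_n,\beta_n)$
  recursively so that $\beta_n$ exceeds the value of every $\sigma_x$ at
  the preceding triples, $r_n$ forces $\dot F\cap\xi_n=x_n$ for some
  $x_n\in V$, and all the rules not involving $x$ are obeyed. For
  $x=\bigcup_n x_n$, this gives an infinite play of $\mathcal{G}_x$
  against $\sigma_x$, a contradiction.

  Hence II has a winning strategy $\tau$ in some $\mathcal{G}_x$. For
  club many $\gamma<\lambda$, as long as I plays below $\gamma$, the
  ordinals $\beta_n$ given by $\tau$ are below $\gamma$. Pick such a
  $\gamma$ in $S_x$, and let I play a sequence cofinal in $\gamma$
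  against $\tau$. Put $\delta=\sup_n\xi_n$. Any lower bound of the $r_n$
  forces that $\delta\in\dot C$, that $\dot g(\delta)=\gamma$, and that
  $\dot F\cap\delta=x\cap\delta=d^{\dot g}_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Let $K$ be the set of increasing continuous sequences in $\lambda$ of
  countable successor length, ordered by extension. It is $\sigma$-closed
  and adds an increasing, continuous and cofinal $g:\omega_1\to\lambda$.
  Put
  $$P=K*P_{\bar d^{\dot g}}.$$
  By Lemma \ref{towerlemma}, $P$ is \lproper\ and adds no reals. The
  conditions whose second coordinate is a check name form a dense set of
  size $\lambda^{\aleph_0}=\mathfrak{c}^+$.

  Suppose that $W$ is a $\sigma$-closed extension of $V$, and that a ccc
  extension $W'$ of $W$ contains a $V$-generic filter for $P$. Let $g$
  and $f:C\to\omega$ be given by this filter. Since ccc forcing preserves
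  cofinalities, there is an increasing, continuous and cofinal
  $g':\omega_1\to\lambda$ in $W$. In $W'$ the functions $g$ and $g'$
  agree on a club. By the ccc, there is a club $F\in W$ such that
  $F\subseteq C$ and $g\rest F=g'\rest F$. By Lemma \ref{diamond}, the
  set
  $$\{\delta\in F:F\cap\delta=d^{g'}_\delta\}
  =\{\delta\in F:F\cap\delta=d^{g}_\delta\}$$
  is stationary in $W$, and hence in $W'$. This contradicts Lemma
  \ref{noguess}, applied in $W'$.

  Now suppose that $\bar d$ is a $\Diamond$-sequence in $V$. Then
  $P_{\bar d}$ has size $\aleph_1$. Moreover, $\bar d$ remains a
  $\Diamond$-sequence in every $\sigma$-closed extension $W$, as one sees
  by deciding names for a set and a club along a descending
  $\omega_1$-sequence. If a ccc extension of $W$ contained a generic
  $f:C\to\omega$ for $P_{\bar d}$, then any club $F\subseteq C$ from $W$
  would again contradict Lemma \ref{noguess}.
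\end{proof}

Corollary \ref{false} follows from Theorem \ref{main} and Corollary
\ref{nnr}.

\section{Countable support iterations}
\label{sec:iterations}

In this section $\omega_2$ always denotes $\omega_2^V$. We will use two
classical facts.
\begin{itemize}
\item[(A)] Let $Q$ be Cohen forcing, possibly followed by a
  $\sigma$-closed forcing. If all proper initial segments of an
  $\omega_1$-sequence of ordinals in $V^Q$ lie in $V$, then so does the
  sequence (Mitchell \cite{mitchell}; see also \cite{hamkins}).
\item[(B)] Let $T$ be a tree of height and size $\omega_1$ with at most
  $\aleph_1$ cofinal branches. There is a ccc extension such that, in any
  outer model of it with the same $\omega_1$, the only cofinal branches
  of $T$ are the original ones (Baumgartner
  \cite[Section 7]{baumgartner:pfa}).
\end{itemize}
These are the ingredients of Shelah's example \cite[Chapter XVII,
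Observation 2.12]{shelah}. Our forcing differs from his in that it
collapses $\omega_2$ twice, independently.

Let $P_0$ and $P_1$ be two copies of Cohen forcing followed by
$\Col(\omega_1,2^{\aleph_1})$. Let $T$ be the tree
$(\omega_2^{<\omega_1})^V$.

\begin{lemma}\label{product}
  The product $P_0\times P_1$ is \lproper\ and adds no cofinal branches
  to $T$.
\end{lemma}
\begin{proof}
  The forcing $P_i$ is a projection of the product of Cohen forcing with
  the $\sigma$-closed term forcing for its second step. So
  $P_0\times P_1$ is a projection of the product of a $\sigma$-closed and
  a countable forcing, which gives the first assertion.

  Let $c_0,H_0,c_1,H_1$ be mutually generic for these four factors, and
  let $K_i\subseteq P_i$ be induced by $c_i$ and $H_i$. A cofinal branch
  $b\in V[K_0\times K_1]$ of $T$ lies in $V[H_1][K_0][c_1]$. In $V[H_1]$
  the forcing $P_0$ is still Cohen forcing followed by a $\sigma$-closed
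  forcing. So two applications of (A) give $b\in V[H_1]$. By symmetry,
  $b\in V[H_0]\cap V[H_1]=V$.
\end{proof}

Thus (B) applies to $T$ after forcing with $P_0\times P_1$. Let $P^*$ be
$P_0\times P_1$ followed by the ccc forcing given by (B). Then $P^*$
satisfies Axiom A, and Theorem \ref{iterations} is a special case of the
following.

\begin{proposition}
  Let $\langle I_\alpha:\alpha\leq\theta\rangle$ be a countable support
  iteration. Suppose each iterand is forced to be $\omega$-proper and
  either to add no reals or to preserve the second uncountable cardinal.
  Then no $I_\theta$-generic extension contains a $V$-generic filter for
  $P^*$.
\end{proposition}

We use Shelah's preservation theorem for $\omega$-properness in the
following form (see \cite[Chapter V]{shelah} or \cite{abraham}). All
quotients $I_\gamma/G_\beta$ are $\omega$-proper. Moreover, let
$\langle N_m:m<\omega\rangle$ be a tower such that $N_0$ contains the
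iteration and $\beta\leq\gamma$. Suppose $q\in I_\beta$ is generic over
all $N_m$ and forces that $\dot p\in I_\gamma\cap N_0$ and
$\dot p\rest\beta\in\dot G_\beta$. Then some $q'\in I_\gamma$ with
$q'\rest\beta=q$ is generic over all $N_m$ and forces
$\dot p\in\dot G_\gamma$.

The plan is to code one of the first reals added by the iteration into
both collapses. Coding a real by the traces of countable models on
$\omega_2$ goes back to Gitik \cite{gitik} and Veli\v{c}kovi\'c
\cite{velickovic}.

\begin{proof}
  Suppose $p\in I_\theta$ forces that there is such a filter, and let
  $\dot K_0\times\dot K_1$ name its part in $P_0\times P_1$. For $i<2$,
  let $\dot g_i$ name an increasing, continuous and cofinal map from
  $\omega_1$ into $\omega_2$ which belongs to $V[\dot K_i]$. Since $P^*$
  adds reals, we may assume that $p$ decides the least $\alpha\leq\theta$
  such that $V[G_\alpha]$ contains a new real. Fix an $I_\alpha$-name
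  $\dot c$ for a new element of $2^\omega$. By properness, $\alpha$ is a
  successor or has countable cofinality.

  Let $G$ be generic with $p\in G$ and let $\beta<\alpha$. The model
  $V[G_\beta]$ has no new countable sequences of ordinals. So each
  function from $\omega_1$ to $\omega_2$ in this model is a branch of
  $T$, and it lies in $V$ by the choice of $P^*$. Hence $\omega_2$ is
  preserved in $V[G_\beta]$. If $\alpha$ is a successor, then the last
  iterand of $I_\alpha$ adds a real, so $\omega_2$ is preserved in
  $V[G_\alpha]$ too. In either case, we can fix a nondecreasing sequence
  $\langle\beta_n:n<\omega\rangle$ with supremum $\alpha$ such that each
  $p\rest\beta_n$ forces that $\omega_2$ is preserved. In the successor
  case, $\beta_n=\alpha$ for all $n$.

  Fix disjoint stationary sets $S_0,S_1\subseteq\omega_2$ of ordinals of
  countable cofinality. They remain stationary in any proper extension
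  preserving $\omega_2$, and in such an extension the following holds.
  \begin{itemize}
  \item[$(\dagger)$] For all $z\in H(\kappa)$ and $b<2$ there are club
    many $\delta<\omega_1$ for which some countable $M\prec H(\kappa)$
    containing $z$ has height $\delta$ and satisfies
    $\sup(M\cap\omega_2)\in S_b$.
  \end{itemize}
  Indeed, take $X\prec H(\kappa)$ with $z\in X$, $\omega_1\subseteq X$
  and $X\cap\omega_2\in S_b$. Fix a countable $Y$ cofinal in
  $X\cap\omega_2$. For club many $\delta$, the Skolem hull of
  $\delta\cup Y\cup\{z\}$ in $X$ is as required.

  In $V$, take a tower $\langle N_n:n<\omega\rangle$ in $H(\kappa')$, for
  $\kappa'$ much larger than $\kappa$, with all the above objects in
  $N_0$. Let $\delta_n$ be the height of $N_n$. We construct conditions
  $q_n\in I_{\beta_n}$ and $I_{\beta_n}$-names $\dot p_n,\dot M_n$ such
  that
  \begin{itemize}
  \item $q_{n+1}\rest\beta_n=q_n$, and $q_n$ is generic over $N_m$ for
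    all $m\geq n$,
  \item $q_n$ forces that $\dot p_n\in I_\alpha\cap N_n$ and
    $\dot p_n\rest\beta_n\in\dot G_{\beta_n}$.
  \end{itemize}
  Start with $p_0=p\rest\alpha$ and any $q_0\leq p\rest\beta_0$ generic
  over the tower.

  Given $q_n$ and $\dot p_n$, work in $V[G_{\beta_n}]$ with
  $q_n\in G_{\beta_n}$. In $N_n[G_{\beta_n}]$, find $p_n'\leq p_n$ in
  $I_\alpha/G_{\beta_n}$ which forces $\dot c(n)=b$ for some $b<2$. Let
  $z\in N_n[G_{\beta_n}]$ list the iteration, $\alpha$, $p$, $\dot g_0$,
  $\dot g_1$, $G_{\beta_n}$, $p_n'$ and $M_0,\dots,M_{n-1}$. A club as in
  $(\dagger)$ for $z$ and $b$ can be found in $N_n[G_{\beta_n}]$, so it
  contains $\delta_n$. Therefore, in $N_{n+1}[G_{\beta_n}]$ we can choose
  a countable $M_n\prec H(\kappa)^{V[G_{\beta_n}]}$ with
  $$z\in M_n,\qquad M_n\cap\omega_1=\delta_n,\qquad
  \sup(M_n\cap\omega_2)\in S_b,$$
  and a condition $p_{n+1}\leq p'_n$ in $I_\alpha/G_{\beta_n}$ which is
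  generic over $M_n$. Note that $p_{n+1}\in N_{n+1}$. Back in $V$, obtain
  $q_{n+1}$ from the preservation theorem, applied to $q_n$, the name
  $\dot p_{n+1}\rest\beta_{n+1}$ and the tower $\langle N_m:m>n\rangle$.

  Let $G_\alpha$ be a generic filter containing $\bigcup_n q_n$. The
  sequence $\langle p_n:n<\omega\rangle$ descends, so
  $p_n\rest\beta_m\in G_{\beta_m}$ for all $n$ and $m$. Hence every $p_n$
  is in $G_\alpha$. It follows that the models $M_n[G_\alpha]$ form a
  tower in $V[G_\alpha]$, that $M_n[G_\alpha]$ has the same ordinals as
  $M_n$, and that $\sup(M_n\cap\omega_2)\in S_{c(n)}$.

  Since $I_\theta/G_\alpha$ is $\omega$-proper, we can extend $G_\alpha$
  to a generic $G\subseteq I_\theta$ containing $p$ so that each $M_n[G]$
  still has the same ordinals as $M_n$. As $g_0,g_1\in M_n[G]$, we get
  $$g_0(\delta_n)=g_1(\delta_n)=\sup(M_n\cap\omega_2)\in S_{c(n)}$$
  for every $n$. The sequence $\langle\delta_n:n<\omega\rangle$ lies in
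  $V$. Thus $c\in V[K_0]\cap V[K_1]=V$, a contradiction.
\end{proof}

\section{Weak club guessing}
\label{sec:wcg}

In this section, powers of $\omega$ that denote order types are ordinal
powers. We call a forcing \textit{bounding} if every new function from
$\omega$ to $\omega$ is dominated by one from the ground model.

\begin{definition}[\cite{afms}]
  Let $\alpha<\omega_1$ be indecomposable. An \textit{$\alpha$-ladder
  system} assigns to each nonzero $\delta<\omega_1$ divisible by $\alpha$
  a closed unbounded set $A_\delta\subseteq\delta$ of order type
  $\alpha$. The principle $\WCG_\alpha$ states that, for some such
  system, every club $D\subseteq\omega_1$ satisfies
  $\ot(A_\delta\cap D)=\alpha$ for some $\delta\in D$.
\end{definition}

For an $\omega$-ladder system $\bar C$, let $Q_{\bar C}$ consist of the
closed bounded subsets of $\omega_1$ that have finite intersection with
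every $C_\delta$, ordered by end-extension. This forcing of Shelah
\cite[Chapter XVIII]{shelah} is proper, adds no reals, and adds a club
meeting every $C_\delta$ in a finite set. We will iterate it while
preserving the following property.

\begin{definition}
  A \textit{block sequence} is a sequence
  $\langle F_\xi:\xi<\omega_1\rangle$ with
  $F_\xi\subseteq\omega_1\setminus\xi$ and $\ot(F_\xi)<\omega^\omega$. A
  set $A$ \textit{captures} a countable $M\prec H(\kappa)$ if for every
  block sequence $\langle F_\xi:\xi<\omega_1\rangle\in M$ there is
  $\xi\in M\cap\omega_1$ such that $F_\xi\subseteq A$.
\end{definition}

\begin{lemma}\label{cover}
  In a proper bounding extension, every $X\subseteq\omega_1$ of order
  type less than $\omega^k$, where $1\leq k<\omega$, is contained in a
  ground model set of order type less than $\omega^k$.
\end{lemma}
\begin{proof}
  The case $k=1$ is trivial. For every $k$, the sets of order type less
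  than $\omega^k$ are closed under finite unions. So for the step from
  $k$ to $k+1$ we may assume that $\ot(X)=\omega^k$. In $V$, partition
  $\sup X$ into consecutive bounded intervals $J_n$, $n<\omega$. By
  induction, $X\cap J_n$ is contained in a ground model set
  $Y_n\subseteq J_n$ of order type less than $\omega^k$. Since the
  extension is proper and bounding, there is a sequence
  $\langle\mathcal{Y}_n:n<\omega\rangle\in V$ such that $\mathcal{Y}_n$
  is a finite family of such subsets of $J_n$ and $Y_n\in\mathcal{Y}_n$.
  Then $\bigcup_n\bigcup\mathcal{Y}_n$ contains $X$ and has order type at
  most $\omega^k$.
\end{proof}

\begin{lemma}\label{onestep}
  Suppose $A$ captures $M$, $\bar C\in M$ and $p\in Q_{\bar C}\cap M$.
  Then some $q\leq p$ is generic over $M$ and forces that $A$ captures
  $M[\dot G]$.
\end{lemma}
\begin{proof}
  Let $\delta$ be the height of $M$. Fix $r\in Q_{\bar C}\cap M$, a dense
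  open set $D\in M$ and a name
  $\langle\dot F_\xi:\xi<\omega_1\rangle\in M$ for a block sequence. We
  first find $r'\leq r$ in $D\cap M$ such that
  $(r'\setminus r)\cap C_\delta=\emptyset$ and
  $r'\Vdash\dot F_\xi\subseteq A$ for some $\xi<\delta$.

  Working in $M$, choose for each $\xi<\omega_1$ a condition
  $r_\xi\leq r$ in $D$ and a set $F_\xi$ such that
  $(r_\xi\setminus r)\cap\xi=\emptyset$ and
  $r_\xi\Vdash\dot F_\xi=F_\xi$. For some $k$, the set
  $Z=\{\xi:\ot(F_\xi)<\omega^k\}$ is uncountable. For each
  $\eta<\omega_1$, choose an increasing sequence
  $\langle\xi(\eta,i):i<\omega\rangle$ in $Z\setminus\eta$ such that
  $r_{\xi(\eta,i)}\cup F_{\xi(\eta,i)}\subseteq\xi(\eta,i+1)$. The sets
  $F'_\eta=\bigcup_iF_{\xi(\eta,i)}$ have order type at most $\omega^k$,
  so they form a block sequence in $M$.

  Pick $\eta<\delta$ with $F'_\eta\subseteq A$. The sets
  $r_{\xi(\eta,i)}\setminus r$ are pairwise disjoint, and their union is
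  bounded in $\delta$. So only finitely many of them meet $C_\delta$, and
  we can take $r'=r_{\xi(\eta,i)}$ for any large enough $i$.

  Now apply this repeatedly, starting from $p$ and treating all dense
  open sets and all names for block sequences in $M$. The union of the
  resulting conditions, together with the point $\delta$, is the desired
  $q$.
\end{proof}

\begin{lemma}\label{preservation}
  Let $\langle I_\alpha:\alpha\leq\theta\rangle\in M$ be a countable
  support iteration of forcings of the form $Q_{\bar C}$, and suppose $A$
  captures $M$. Then every $p\in I_\theta\cap M$ has an extension which
  is generic over $M$ and forces that $A$ captures $M[\dot G_\theta]$.
\end{lemma}
\begin{proof}
  Call $q\in I_\beta$ \textit{good} if it is generic over $M$ and forces
  that $A$ captures $M[\dot G_\beta]$. We prove the following by
  induction on $\gamma\in M\cap(\theta+1)$. If $\beta\in M\cap\gamma$ and
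  a good $q\in I_\beta$ forces that $\dot p\in I_\gamma\cap M$ and
  $\dot p\rest\beta\in\dot G_\beta$, then there is a good
  $q'\in I_\gamma$ such that $q'\rest\beta=q$ and
  $q'\Vdash\dot p\in\dot G_\gamma$. The successor step follows from the
  inductive hypothesis and Lemma \ref{onestep}.

  Let $\gamma$ be a limit, and let $\beta=\beta_0<\beta_1<\dots$ be
  cofinal in $M\cap\gamma$. List the dense open subsets of $I_\gamma$ in
  $M$ as $D_n$, and the $I_\gamma$-names in $M$ for block sequences as
  $\langle\dot F^n_\xi:\xi<\omega_1\rangle$. Put $q_0=q$ and
  $\dot p_0=\dot p$. Suppose a good $q_n\in I_{\beta_n}$ forces that
  $\dot p_n\in I_\gamma\cap M$ and
  $\dot p_n\rest\beta_n\in\dot G_{\beta_n}$, and work in $V[G_{\beta_n}]$
  with $q_n\in G_{\beta_n}$.

  The quotient $I_\gamma/G_{\beta_n}$ is proper and bounding, since
  countable support iterations preserve this property \cite[Chapter
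  V]{shelah}. By Lemma \ref{cover}, the model $M[G_{\beta_n}]$ contains a
  block sequence $\langle F_\xi:\xi<\omega_1\rangle$ and a sequence of
  conditions $r_\xi\leq p_n$ of the quotient such that $r_\xi\in D_n$ and
  $r_\xi\Vdash\dot F^n_\xi\subseteq F_\xi$. Pick $\xi\in M\cap\omega_1$
  with $F_\xi\subseteq A$ and put $p_{n+1}=r_\xi$. Then $p_{n+1}\in M$.
  Back in $V$, the inductive hypothesis gives a good
  $q_{n+1}\in I_{\beta_{n+1}}$ such that $q_{n+1}\rest\beta_n=q_n$ and
  $q_{n+1}\Vdash\dot p_{n+1}\rest\beta_{n+1}\in\dot G_{\beta_{n+1}}$.

  The conditions $p_n$ descend and have supports contained in $M$. So, as
  in the preservation of properness, $q'=\bigcup_nq_n$ forces that every
  $\dot p_n$ is in $\dot G_\gamma$. By their choice, $q'$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wcg}]
  Let $n\geq1$, and suppose $\bar A$ witnesses $\WCG_{\omega^{n+1}}$. Let
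  $A'_\delta$ be the set of limit points of $A_\delta$ below $\delta$. If
  $D$ is a club and $\ot(A_\delta\cap D)=\omega^{n+1}$, then
  $\ot(A'_\delta\cap D)=\omega^n$. So any $\omega^n$-ladder system
  extending $\bar A'$ witnesses $\WCG_{\omega^n}$. This proves the first
  assertion.

  For the second, start with $V=L$. By $\Diamond^*$, there are countable
  sets $\mathcal{F}_\delta$ such that the restriction of any block
  sequence to $\delta$ lies in $\mathcal{F}_\delta$ for club many
  $\delta$. We may assume that each member of $\mathcal{F}_\delta$ is a
  sequence $\langle F_\xi:\xi<\delta\rangle$, where $F_\xi$ is a bounded
  subset of $\delta\setminus\xi$ of order type less than $\omega^\omega$.

  For nonzero $\delta$ divisible by $\omega^\omega$, recursively choose
  closed bounded sets $B_n\subseteq\delta$ such that
  $$\max B_n<\min B_{n+1},\qquad\omega^n\leq\ot(B_n)<\omega^\omega,$$
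  their union is cofinal in $\delta$, and each member of
  $\mathcal{F}_\delta$ has a term contained in some $B_n$. Put
  $A_\delta=\bigcup_nB_n$. This defines an $\omega^\omega$-ladder system.
  Moreover, $A_\delta$ captures every countable $M\prec H(\kappa)$ of
  height $\delta$ which contains
  $\langle\mathcal{F}_\xi:\xi<\omega_1\rangle$.

  Force with a countable support iteration $I$ of length $\omega_2$ of
  forcings $Q_{\bar C}$. As usual for iterations of proper forcings of
  size $\aleph_1$ over a model of GCH, CH holds at the intermediate
  stages and $I$ has the $\aleph_2$-cc \cite{abraham}. So by bookkeeping
  we can treat every $\omega$-ladder system of the final model, and
  $\WCG_\omega$ fails there.

  Let $p\in I$ and let $\dot D$ name a club. Take $M$ as above, of height
  $\delta$, containing the iteration, $p$ and $\dot D$. By Lemma
  \ref{preservation}, some $q\leq p$ forces that $\delta\in\dot D$ and
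  that $A_\delta$ captures $M[\dot G]$. For each $k$, apply the latter to
  the block sequence whose $\xi$-th term consists of the first $\omega^k$
  elements of $\dot D\setminus\xi$. It follows that $q$ forces
  $\ot(A_\delta\cap\dot D)=\omega^\omega$. Hence $\WCG_{\omega^\omega}$
  holds in the extension.
\end{proof}

\section{Remaining questions}
\label{sec:questions}

Corollary \ref{false} reopens the problem of describing the forcings
embeddable into \scc. It also makes the definable case interesting, since
our counterexample depends on a guessing sequence.

\begin{question}
  Can embeddability into \scc\ be characterized by the preservation of
  some family of guessing principles?
\end{question}

\begin{question}
  Is every Suslin forcing which provably satisfies Axiom A embeddable
  into \scc?
\end{question}

\begin{question}
  Is it consistent with \textnormal{CH} that every Axiom A forcing of
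  size $\aleph_1$ is embeddable into \scc?
\end{question}

\begin{thebibliography}{99}

\bibitem{abraham}
U.~Abraham, \emph{Proper forcing}, in: Handbook of Set Theory, Springer,
2010, 333--394.

\bibitem{afms}
D.~Asper\'o, S.-D.~Friedman, M.~A.~Mota and M.~Sabok, \emph{Bounded
forcing axioms and Baumgartner's conjecture}, arXiv:1102.2275. Published
as \emph{Baumgartner's conjecture and bounded forcing axioms}, Ann. Pure
Appl. Logic 164 (2013), 1178--1186.

\bibitem{baumgartner}
J.~E.~Baumgartner, \emph{Iterated forcing}, in: Surveys in Set Theory,
London Math. Soc. Lecture Note Ser. 87, Cambridge University Press, 1983,
1--59.

\bibitem{baumgartner:pfa}
J.~E.~Baumgartner, \emph{Applications of the Proper Forcing Axiom}, in:
Handbook of Set-Theoretic Topology, North-Holland, 1984, 913--959.

\bibitem{donder:matet}
H.-D.~Donder and P.~Matet, \emph{Two cardinal versions of diamond},
Israel J. Math. 83 (1993), 1--43.

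\bibitem{gitik}
M.~Gitik, \emph{Nonsplitting subset of $P_\kappa(\kappa^+)$}, J. Symbolic
Logic 50 (1985), 881--894.

\bibitem{groszek:jech}
M.~Groszek and T.~Jech, \emph{Generalized iteration of forcing}, Trans.
Amer. Math. Soc. 324 (1991), 1--26.

\bibitem{hamkins}
J.~D.~Hamkins, \emph{Extensions with the approximation and cover
properties have no new large cardinals}, Fund. Math. 180 (2003),
257--277.

\bibitem{ishiu}
T.~Ishiu, \emph{$\alpha$-properness and Axiom A}, Fund. Math. 186 (2005),
25--37.

\bibitem{mitchell}
W.~Mitchell, \emph{Aronszajn trees and the independence of the transfer
property}, Ann. Math. Logic 5 (1972), 21--46.

\bibitem{shelah}
S.~Shelah, \emph{Proper and Improper Forcing}, second edition, Springer,
1998.

\bibitem{velickovic}
B.~Veli\v{c}kovi\'c, \emph{Forcing axioms and stationary sets}, Adv.
Math. 94 (1992), 256--284.

\bibitem{yoshinobu}
Y.~Yoshinobu, \emph{Properness under closed forcing}, arXiv:1904.11168.

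\bibitem{zapletal}
J.~Zapletal, \emph{Forcing Idealized}, Cambridge Tracts in Mathematics
174, Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
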